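# Finite tilt modulus of flux lines with point and columnar disorder in 1+1 dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar array of interacting flux lines, in the elastic description, with both point and columnar disorder. Let η be the exponent with which forward scattering from the point disorder destroys translational order. For η > 4 and a small but finite ratio c/p of columnar to point pinning, we prove that the tilt modulus exceeds its bare value by at most a fraction O(c/p). The bound holds at every temperature including zero, for every system size and every arrangement of the columns. There is then no transverse Meissner effect and no Bose glass, so the critical value of c/p is not zero. If the forward scattering has correlations |z|^{-a} with a < 1, it may be arbitrarily weak. If strong point disorder couples also to the local tilt, the columnar pinning may be arbitrarily strong.

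## I. INTRODUCTION

Flux lines in a plane can be pinned in two ways. Point defects produce a vortex glass [1]. Its averaged tilt modulus keeps its bare value, because tilting leaves the distribution of the disorder unchanged [2]. Columnar defects break this statistical tilt symmetry and produce a Bose glass [3]. There the lines are localized, the tilt modulus is infinite, and a weak transverse field is expelled. Samples with columnar defects also contain point defects, so one must ask which behavior survives.

Hwa, Nelson and Vinokur [4] found by a perturbative renormalization group (RG) that forward scattering from point defects makes columnar pinning less relevant. They proposed a transition between the two glasses at a finite c/p, which their expansion could not reach. Devereaux, Scalettar and Zimanyi [5] interpolated between the two kinds of disorder with correlations |z|^{-a} along the field. They found a flow into the Bose glass for all a < 1, and inferred that arbitrarily weak columnar disorder localizes the lines. Their simulations showed no localized phase at c/p = 0.1, which they suggested was a finite-size effect. Polkovnikov, Kafri and Nelson [6] later found a single columnar pin to be irrelevant, while recalling the expected instability to a random array of pins.

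The closest rigorous result that we know is that of Garban and Sepúlveda [7]. Extending the method of Fröhlich and Spencer [8], they proved logarithmic roughness for arbitrary pinning phases. Their theorem requires a high temperature, so it concerns the line liquid.

In this paper we bound the tilt modulus uniformly in the temperature, without replicas or an expansion in the point pinning. We show that the disorder splits the sample into random, mostly small, blocks whose pinning phases can be rotated independently without changing the distribution of the disorder. This remnant of the tilt symmetry is enough to exclude the Bose glass.

The construction adapts the spin waves of Ref. [8] and the "islands" of Ref. [9], applying them to the disorder instead of the thermal fluctuations. Our threshold η = 4 is the counterpart of the Coulomb gas threshold reached by Marchetti and Klein [10].

## II. FORMALISM

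### A. Model and results

We put the coarse-grained free energy of Refs. [4,5] on an L × L periodic lattice with sites v = (x,z):

$$
H=\sum_v\Big[\tfrac12K_x(\nabla_xu)^2+\tfrac12K_z(\nabla_zu)^2-(\psi+\beta^x)\nabla_xu-\beta^z\nabla_zu+V_v(u_v)\Big].\tag{1}
$$

Here u is the displacement in units of the line spacing, defined modulo a global integer, and ∇ denotes forward differences. The fields β are arbitrary and fixed. They include the columnar forward scattering and any applied field. The symbol E denotes the average over ψ and V, about which we assume the following.

**(F)** The forward scattering ψ is a centered, translation invariant Gaussian field. For some Δ > 0 and Γ ≥ 0, its spectral density obeys

$$1/S(k)\le 1/\Delta+4\Gamma\sin^2(k_z/2).$$

**(B)** The backscattering potentials V_v are continuous, have period one, and satisfy E max|V_v| < ∞. They are independent of each other and of ψ. With probability 1−ε, V_v is drawn from a law invariant under all shifts V(u) → V(u+t). Otherwise it is drawn from an arbitrary law, which may depend on v, and we call v a *pin*.

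We define

$$\eta=\pi\Delta\,K_x^{-3/2}K_z^{-1/2}.\tag{2}$$

White noise has S = Δ and Γ = 0. Then η is the temperature-independent combination K^{-1}D of Ref. [5].

The interpolating disorder of Ref. [5] has S = c₀ + c₁|k_z|^{a−1}. If a < 1 and c₁ > 0, it satisfies (F) for every Δ with a suitable Γ, the mode k_z = 0 being given any finite variance at least Δ. In this case η may be taken as large as we like.

The usual backscattering potential is

$$V_v(u)=-\mathrm{Re}\,[(\zeta_v+\xi_v)e^{2\pi iu}].\tag{3}$$

The point amplitudes ζ_v are independent complex Gaussians with E|ζ|² = p². The correlated amplitudes ξ_v are any fixed numbers with |ξ_v| ≤ c. For columnar disorder they depend on x alone.

The density of ζ_v + ξ_v at w is at least (πp²)^{-1}exp[−(|w|+c)²/p²]. This function is rotation invariant. Its integral equals one at c = 0, and has derivative at least −√π with respect to c/p. Hence (B) holds with

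$$\varepsilon=\sqrt\pi\,c/p.$$

Let F_n be the free energy at winding number n, that is, with u(x,z+L) = u(x,z) + n. Let A = K_x∇_x^*∇_x + K_z∇_z^*∇_z. For a real function g on the lattice, let F(g) be the free energy at n = 0 with the extra term −(Ag,u). This force would displace a clean array by g. At T = 0, free energies are ground state energies.

We shall prove three statements, valid for all T ≥ 0, L, β, g and integers n, m.

**Result 1.** *If η > 4, there is a constant C = C(K_x,K_z,Δ,Γ) such that for ε ≤ 1/C*

$$E[F_{n+m}+F_{n-m}-2F_n]\le(1+C\varepsilon)K_zm^2,\tag{4}$$

$$E[F(g)+F(-g)-2F(0)]\le-(1-C\varepsilon)(g,Ag).\tag{5}$$

**Result 2.** *Let the V_v be arbitrary fixed continuous potentials of period one. Let independent Gaussian white noises of variance Δ couple to ∇_x u and ∇_z u. If Δ exceeds a constant depending only on K_x and K_z, then (4) and (5) hold with*

$$\varepsilon=3\exp[-\pi^2\Delta/(8K^2)],\qquad K=\max(K_x,K_z),$$

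*and with C depending only on K_x and K_z.*

**Result 3.** *Under (F) and (B), let 0 < η ≤ 4 and q < 4/(4−η). For small ε, the left side of (4) is at most C(m² + ε^q L²), where C also depends on q.*

In a Bose glass with critical transverse field H_c, the left side of (4) at n = 0 is at least about 2H_c|m|L. Equation (4) excludes this and bounds the tilt modulus by (1+Cε)K_z. Equation (5) says that the array responds to any force at least (1−Cε) times as strongly as a clean array.

### B. Mapping onto random phases

Write (τ_αV)_v(u) = V_v(u+α_v). Let Φ(V) be the free energy of ½(u,Au) + ΣV_v(u_v) at zero winding. Then Φ(τ_αV) depends on each α_v only modulo one, and is unchanged when a constant is added to α.

A change of variables shows that Φ(τ_αV) is the free energy of ½(u−α, A(u−α)) + ΣV_v(u_v). After ½(α,Aα) is subtracted, this Hamiltonian is affine in α, so its free energy is concave. Therefore

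$$\Phi(\tau_\alpha V)+\Phi(\tau_{-\alpha}V)-2\Phi(V)\le(\alpha,A\alpha).\tag{6}$$

Set φ = A^{-1}[∇_x^*(ψ+β^x) + ∇_z^*β^z], with the inverse taken on functions of zero mean. Completing the square in (1) gives

$$F_n=\tfrac12K_zn^2+(\text{affine in }n)+\Phi(\tau_{\varphi+nz/L}V),$$

$$F(g)=-\tfrac12(\varphi+g,A(\varphi+g))+\Phi(\tau_{\varphi+g}V).$$

Define

$$\mathcal D(g)=E\,[\Phi(\tau_{\varphi+g}V)+\Phi(\tau_{\varphi-g}V)-2\Phi(\tau_\varphi V)].\tag{7}$$

Fixed shifts preserve (B), so we may take n = 0. The left sides of (4) and (5) are then K_z m² + 𝒟(mz/L) and −(g,Ag) + 𝒟(g), respectively.

Without pins 𝒟 vanishes, which is the symmetry of Ref. [2]. We need an upper bound on 𝒟 when pins are present.

## III. SINGLE PIN

We first show how the forward scattering erases the phase of one pin. Choose the unit of energy so that K_xK_z = 1, and place the site (x,z) at y = (x/√K_x, z/√K_z). All distances below refer to y. There is one site per unit area, A is a discretization of −∇², and η = πΔ/K_x.

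Fix s with 0 < s < η/2, and then κ > 0 with

$$(1+2\kappa)^2s<\eta/2.\tag{8}$$

Let Θ be a smooth nondecreasing function, equal to 0 on (−∞,0] and to 1 on [1,∞), with ∫Θ′² ≤ 1+κ. For λ = ln(R/r) ≥ 1, define a cutoff χ. It satisfies

$$\chi_{r,R}(y)=\Theta\!\left(\frac{\ln(|y|/r)}{\lambda}\right),\qquad |\partial^k\chi_{r,R}|\le\frac{C}{\lambda|y|^k}\quad(k=1,2,3).\tag{9}$$

The operators A and ∇_x^* commute. Thus for any function b and number X, adding X·Ab to ψ adds X∇_x^*b to φ. Take

$$b^0(y)=-\sqrt{K_x}\;y_1\,[1-\chi_{r,R}(y)].\tag{10}$$

Up to one lattice spacing, ∇_x^*b⁰ equals one inside radius r and zero outside radius R. With f(t) = Θ(t/λ), polar coordinates give

$$\int|\nabla^2b^0|^2\,d^2y=\pi K_x\int(2f'+f'')^2dt\le\frac{4\pi K_x}{\lambda}\,\big(1+\kappa+C\lambda^{-2}\big).\tag{11}$$

The forward scattering therefore contains a Gaussian rotation X of the pin, with variance σ² close to Δλ/(4πK_x).

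Modulo one, such a Gaussian has density

$$P(t)=1+2\sum_{k\ge1}e^{-2\pi^2\sigma^2k^2}\cos2\pi kt\ \ge\ 1-\delta,\qquad \delta=2\sum_{k\ge1}e^{-2\pi^2\sigma^2k^2}.\tag{12}$$

Given X, we toss a coin that succeeds with probability (1−δ)/P(X). The coin fails with total probability δ. Given success, X is exactly uniform modulo one.

A pin thus keeps its phase out to distance R with probability about R^{−η/2}. A region of that size holds about εR² pins, so the survivors should thin out when η > 4. The next section turns this estimate into a proof.

## IV. MANY PINS

### A. Multiscale construction

Put γ = κ + 2κ², and define scales

$$r_j=\ell_j^{1+\kappa},\qquad R_j=\ell_j^{1+\kappa+\kappa^2},\qquad \ell_{j+1}=\ell_j^{1+\gamma}.$$

We take ℓ₀ large, depending only on K_x, K_z, Δ, Γ, s and κ. Let N be the first j for which ℓ_{j+1} exceeds the shorter period of the sample. Set

$$\lambda_j=\ln\frac{r_j}{3\ell_j},\qquad \sigma_j^2=\frac{\Delta\lambda_j}{4\pi K_x(1+2\kappa)}.$$

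To every site and every level j < N, attach an independent centered Gaussian of variance σ_j², together with its coin. By (8) and (12), the failure probability obeys

$$\delta_j\le3e^{-\eta\lambda_j/(2+4\kappa)}\le\tfrac12\ell_j^{-\gamma s}.\tag{13}$$

Let Ω₀ be the set of pins. An *island of level j* is a nonempty set I ⊂ Ω_j of diameter at most ℓ_j, at distance more than 3R_j from the rest of Ω_j. Distinct islands of one level are disjoint.

The center o_I of an island is its first site in a fixed ordering. The island uses the level-j Gaussian and coin attached to o_I, and we call this Gaussian X_I. We obtain Ω_{j+1} from Ω_j by deleting the islands whose coins succeed.

The lattice is now partitioned into *blocks*:

- the single sites outside Ω₀;
- the successful islands;
- the last set Ω_N, if it is not empty.

Let o(v) be the first site of the block containing v.

We next bound ρ_j = max_v Prob(v ∈ Ω_j). Whether v lies in Ω_j depends only on pins and coins within a distance d_j, where d₀ = 0 and d_{j+1} = d_j + ℓ_j + 3R_j. For large ℓ₀ this gives d_j ≤ ℓ_j/5.

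Suppose v ∈ Ω_j belongs to no island. Then some v′ ∈ Ω_j satisfies ℓ_j/2 < |v−v′| ≤ ℓ_j/2 + 3R_j. Otherwise the points of Ω_j within ℓ_j/2 of v would form an island. There are at most ℓ_{j+1}² choices of v′, and for each of them the events v ∈ Ω_j and v′ ∈ Ω_j are independent. The recursion relation is therefore

$$\rho_{j+1}\le\rho_j\,(\delta_j+\ell_{j+1}^2\rho_j),\qquad\rho_0=\varepsilon.\tag{14}$$

Put t = 2 − s + (2+s)γ. By induction, (13) and (14) give

$$\rho_j\le\varepsilon\,(\ell_0/\ell_j)^s,\tag{15}$$

provided that all levels i < j satisfy

$$\varepsilon\,\ell_0^s\,\ell_i^{\,t}\le\tfrac12.\tag{16}$$

### B. Rotating an island

The rotation of an island must not distort the smaller islands around it. We therefore flatten the profile (10) near each of them. In this subsection the constants C do not depend on ℓ₀, on the level, or on the positions of the islands.

Let I have level j, and put the origin at o_I. Start from b⁰ with r = 3ℓ_j and R = r_j. With ω(y) = 1/[λ_j max(|y|,ℓ_j)], Eq. (9) gives

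$$|\partial^2b^0|\le C\omega,\qquad |\partial^3b^0|\le C\omega/\ell_0.$$

For i = j−1, …, 0 in turn, and for every island I′ of level i, successful or not, make the replacement

$$b\ \to\ \tilde b=b_{\rm aff}+\chi_{2r_i,R_i}(y-o_{I'})\,(b-b_{\rm aff}).\tag{17}$$

Here b_aff is the first-order Taylor polynomial of b at o_{I′}. The replacement acts only in the disk of radius R_i around o_{I′}, and these disks are disjoint for a given i. Call the final function b_I, and define on the lattice

$$w_I=Ab_I,\qquad\alpha_I=\nabla_x^*b_I.$$

*Supports.* The replacement (17) does nothing if b is already affine on the disk. Hence the passes below level i shrink any region where b is affine by a distance at most 2Σ_{k<i}R_k ≤ ℓ_i/2. It follows that:

- b_I = −x within distance 2ℓ_j of o_I;
- b_I = 0 beyond distance r_j + ℓ_j from o_I;
- b_I is affine within distance 2r_i − ℓ_i of the center of each island of level i < j.

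Consequently

$$\alpha_I=1\text{ on }I,\qquad\alpha_I=0\text{ on }\Omega_j\setminus I,\qquad\alpha_I\text{ is constant on each island of lower level.}\tag{18}$$

The supports of different w_I are also separated by more than a lattice spacing. For equal levels this follows from the spacing 3R_j. For different levels, w_I vanishes where b_I is affine, and this region contains a neighborhood of the support belonging to the lower island.

The w_I are therefore orthogonal with respect to

$$Q=\Delta^{-1}+\Gamma\,\nabla_z^*\nabla_z.$$

*Norms.* Suppose |∂²b| ≤ Mω before the pass at level i. On each disk ω varies by at most a factor of two. Taylor's theorem gives there

$$|b-b_{\rm aff}|\le CM\omega\,|y-o_{I'}|^2,\qquad|\partial(b-b_{\rm aff})|\le CM\omega\,|y-o_{I'}|.$$

Combining these with (9), and writing λ′_i = ln(R_i/2r_i), we find

$$|\partial^2\tilde b-\chi\,\partial^2b|\le CM\omega/\lambda_i',\qquad|\partial^3\tilde b-\chi\,\partial^3b|\le CM\omega/r_i.$$

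We have 0 ≤ χ ≤ 1, Σ1/λ′_i ≤ C/ln ℓ₀, and Σ1/r_i ≤ C/ℓ₀. Each pass multiplies M by at most 1 + C/λ′_i, so M stays bounded. Summing the errors gives

$$|\nabla^2b_I|\le|\nabla^2b^0|+C\omega/\ln\ell_0,\qquad|\partial^3b_I|\le C\omega/\ell_0.$$

The third derivatives control both the difference between A and −∇² and the gradient of w_I. Thus

$$|w_I|\le|\nabla^2b^0|+C\omega/\ln\ell_0,\qquad|\nabla_zw_I|\le C\omega/\ell_0.$$

The sum of ω² over the support is at most C/λ_j. The lattice sum of |∇²b⁰|² differs from the integral (11) by at most C/(λ_jℓ₀). For large ℓ₀ we conclude that

$$(w_I,Qw_I)\le\frac{4\pi K_x(1+2\kappa)}{\Delta\lambda_j}=\sigma_j^{-2}.\tag{19}$$

We now fix ℓ₀ and allow later constants to depend on it.

### C. Block symmetry

Let Σ be the covariance matrix of ψ, and write σ_I = σ_j for an island of level j. Assumption (F) states that Σ ≥ Q^{-1}. By (19), orthogonality and Bessel's inequality, every test function h satisfies

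$$\sum_I\sigma_I^2(h,w_I)^2\le(h,Q^{-1}h)\le(h,\Sigma h).$$

The sum runs over all islands of all levels. Given all the variables introduced so far, we may therefore draw a centered Gaussian field ψ′ with covariance Σ − Σ_I σ_I² w_I ⊗ w_I. We set

$$\psi=\psi'+\sum_IX_Iw_I.\tag{20}$$

We must check that this field has the right law. Averaging e^{i(h,ψ)} over ψ′ gives

$$e^{-(h,\Sigma h)/2}\prod_I\exp\Big[iX_I(h,w_I)+\tfrac12\sigma_I^2(h,w_I)^2\Big].$$

The islands of level j and their functions w_I are determined by the pins and the coins of lower levels. Given these, their X_I are independent Gaussians of variance σ_j². Averaging level by level from the top replaces each factor in the product by one. Thus (20) is Gaussian with covariance Σ and is independent of V, as the model requires.

Now condition on the pins and all the coins. This fixes the blocks and the α_I. At a site outside Ω₀, assumption (B) lets us write V_v(u) = V′_v(u+X_v), with X_v independent and uniform modulo one. At a pin we put V′_v = V_v. We also add to φ an independent uniform constant X_*, which does not change Φ.

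The shifted potentials then take the form τ_Y τ_{φ′}V′. The field φ′ collects the contributions of β, ψ′ and the failed islands, and

$$Y(v)=X_*+\sum_{I\ \rm successful}X_I\,\alpha_I(v)+X_v\,\mathbf 1_{v\notin\Omega_0}.$$

Under the conditioning, Y is independent of φ′ and V′. By (18), it is constant on each block:

- on Ω_N it equals X_*;
- on a successful island I it equals X_I, plus terms involving X_* and islands of higher level;
- on a single site it equals X_v, plus terms involving X_* and the islands.

Take the blocks in this order, with the islands in decreasing level. Each block contributes a new independent variable that is uniform modulo one. The block values of Y are therefore independent and uniform modulo one.

Hence the average of Φ(τ_{φ+g}V) is unchanged if we add to g a function that is constant modulo one on each block. That function may depend on the partition.

Choose a real function ĝ, determined by the partition, with ĝ(v) ≡ g(v) − g(o(v)) modulo one. We may then replace ±g by ±ĝ in (7). Equation (6) gives

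$$\mathcal D(g)\le E(\hat g,A\hat g)\le C\sum_vE\,\hat g(v)^2.\tag{21}$$

The right side does not involve the temperature.

### D. Tilt response

Let η > 4. Choose s > 2, and κ so small that t < 0. For ε ≤ ℓ₀^{−s}/2, condition (16) holds at every level. Since 2 + 2γ − s < 0, Eq. (15) yields

$$\sum_{j\le N}\rho_j\,\ell_{j+1}^2\ln\ell_{j+1}\le C\varepsilon.\tag{22}$$

We take ĝ = 0 outside Ω₀. A site lies in a block of level j with probability at most ρ_j, and then |v − o(v)| ≤ Cℓ_{j+1}. This includes the last block, which we assign level N.

For g = mz/L we may take |ĝ| ≤ C|m|ℓ_{j+1}/L on a block of level j. Equations (21) and (22) give 𝒟 ≤ Cεm², which proves (4).

For a real function g on the lattice, take ĝ(v) = g(v) − g(o(v)). The effective resistance between any two sites of a square grid of side ℓ is at most C ln ℓ. On a block of level j this means

$$\hat g(v)^2\le C\ln\ell_{j+1}\sum_{|v'-v|\le C\ell_{j+1}}|\nabla g(v')|^2.$$

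When we sum over v, each bond is counted at most Cℓ_{j+1}² times. Thus 𝒟(g) ≤ Cε(g,Ag). This proves (5) and completes Result 1.

For η ≤ 4 we have t > 0. We now also stop the construction at the first level N where (16) fails, if that comes earlier.

Each level satisfying (16) has ρ_jℓ_{j+1}² ≤ ½ℓ_j^{−γs}. Together these levels contribute at most Cm² to (21). If (16) fails at N, then ℓ_N^t > 1/(2εℓ₀^s), and (15) gives ρ_N ≤ Cε^{1+s/t}. On the last block we choose |ĝ| ≤ ½, at a cost of at most Cρ_N L².

As s → η/2 and κ → 0, the exponent 1 + s/t tends to 4/(4−η). This proves Result 3. Taking m/L near ε^{q/2} shows that any critical field obeys H_c ≤ C(c/p)^{q/2}.

### E. Strong columnar pinning

To prove Result 2, split the two white noises into independent halves of variance Δ/2. Let Λ = ∇_x^*∇_x + ∇_z^*∇_z. This operator commutes with A, and A ≤ KΛ, Λ ≤ 8. On functions of zero mean, the first half contributes to φ a field of covariance

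$$\tfrac12\Delta\,\Lambda A^{-2}\ \ge\ \frac{\Delta}{16K^2}.$$

Up to an irrelevant constant, this field is a sum of independent site variables of variance Δ/(16K²) and an independent remainder. Absorb the site variables into the potentials. By (12), for large Δ the shifted potentials satisfy (B) with ε = 3exp[−π²Δ/(8K²)], whatever the V_v are.

Condition on the remainder and on the second half of the noise on the z bonds, and regard both as part of β. For large Δ, the second half on the x bonds satisfies (F) with Γ = 0 and a fixed parameter for which η = 5. The bounds on 𝒟 then apply with a constant independent of Δ. This proves Result 2.

The same proof works if V_v is replaced by the constraint that u_v be an integer, since periodicity and (6) still hold. This is the integer-current description of bosons with arbitrary site energies β^x.

### F. Wandering of the lines

Assume the hypotheses of Result 1, and let T > 0. Let u_k be the normalized Fourier modes of u, and let Tχ_k be the averaged thermal variance of u_k.

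Apply (5) to small multiples of sines and cosines. For k ≠ 0 this gives χ_k ≥ (1−Cε)/A(k). The limit commutes with E because the thermal variances are uniformly bounded at fixed L and T. Indeed, given u modulo one, the Gibbs measure is a Gaussian restricted to a translate of the integer lattice.

Let f = ∇_x^*ψ. Gaussian integration by parts gives E[⟨u_k⟩f_k^*] = χ_k E|f_k|². The Schwarz inequality, used as in Ref. [11], then yields

$$E\langle|u_k|^2\rangle\ \ge\ T\chi_k+\chi_k^2\,E|f_k|^2.$$

For V = 0 and β = 0 this is an equality, with χ_k = 1/A(k). Define W(r) = L^{-2}Σ_v E⟨(u_{v+r} − u_v)²⟩, and let W₀ be its value for V = 0 and β = 0. Summing over k gives

$$W(r)\ge(1-C\varepsilon)^2\,W_0(r).\tag{23}$$

In a large sample, W₀ grows along the field as ln z for white noise and as z^{1−a} for 0 < a < 1. The coefficients stay positive as T → 0. The mean square wandering of the lines is therefore unbounded at every T > 0.

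## V. DISCUSSION AND CONCLUSIONS

We have shown that the finite tilt modulus of the vortex glass survives a finite amount of columnar disorder when η > 4. In this range, weak columnar pinning does not produce the localization expected in Ref. [5]. The result supports the phase diagram of Ref. [4], and it holds at low temperatures, where the point pinning is strongly coupled and the perturbative RG gives no control.

For the interpolating disorder with a < 1, any amount of correlated forward scattering keeps the tilt modulus finite, provided the correlated backscattering is bounded and weak enough. The reason is that the forward-scattering spectrum grows as |k_z|^{a−1}, so the effective η increases without bound with the length scale. In the recursion relations of Ref. [5] it enters only through the fixed number D. Our statement treats the forward and backward amplitudes as independent parameters, whereas the bare model of Ref. [5] ties them together.

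Result 2 goes beyond any expansion in the columnar pinning. Above a fixed strength of point disorder, no columnar potential of any amplitude produces a Bose glass at any temperature.

Several questions remain open:

- For short-range disorder with η ≤ 4, we have only bounded the critical field. We do not claim that the threshold 4 is optimal. The linearized RG of Refs. [4,5] suggests 3 at T = 0.
- When the point disorder couples to ∇_x u alone, we need bounded columnar amplitudes.
- The proof uses harmonic elasticity. It therefore does not apply directly to the Bose–Hubbard simulations of Ref. [5], although it shows that the absence of localization at small c/p need not be a finite-size effect.
- The tilt modulus does not distinguish the vortex glass from the line liquid, so our bounds do not locate the transition between them.

## REFERENCES

[1] J. L. Cardy and S. Ostlund, Phys. Rev. B **25**, 6899 (1982); M. P. A. Fisher, Phys. Rev. Lett. **62**, 1415 (1989).

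[2] U. Schulz, J. Villain, E. Brézin, and H. Orland, J. Stat. Phys. **51**, 1 (1988); T. Hwa and D. S. Fisher, Phys. Rev. Lett. **72**, 2466 (1994).

[3] D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 13060 (1993).

[4] T. Hwa, D. R. Nelson, and V. M. Vinokur, Phys. Rev. B **48**, 1167 (1993).

[5] T. P. Devereaux, R. T. Scalettar, and G. T. Zimanyi, arXiv:cond-mat/9406038.

[6] A. Polkovnikov, Y. Kafri, and D. R. Nelson, arXiv:cond-mat/0409520.

[7] C. Garban and A. Sepúlveda, arXiv:2002.12284.

[8] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[9] P. Gács, J. Stat. Phys. **103**, 45 (2001); B. Durand, A. Romashchenko, and A. Shen, J. Comput. Syst. Sci. **78**, 731 (2012).

[10] D. H. U. Marchetti and A. Klein, J. Stat. Phys. **64**, 135 (1991).

[11] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).
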